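\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Main Theorem}
\newcommand\Kl{\operatorname{Kl}}
\newcommand\Q{\mathcal Q}
\newcommand\one{\mathbf 1}
\numberwithin{equation}{section}

\begin{document}
\title{Prime Tuples, Parity and Exceptional Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_m=\liminf(p_{n+m}-p_n)$. Wright deduced $H_m\ll e^{1.9828m}$ from the existence of very strong Siegel zeroes, which recent work rules out. We replace his hypothesis with a cancellation hypothesis for the Liouville function that is expected to be true. At the level of distribution already known for the primes it gives $H_m\ll e^{1.905m}$. At full level, together with the Elliott--Halberstam conjecture, it gives $H_m\ll me^m$. We also prove unconditionally that the divisor function has exponent of distribution $7/10$ on average over smooth moduli, uniformly in the residue. From this we derive Wright's implication with the exponent $10/7+\epsilon$ and with Siegel zeroes in the weakest sense. All of our bounds for $H_m$ are conditional.
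\end{abstract}
\maketitle

\section{Introduction}

Write $p_n$ for the $n$th prime and put
$$H_m=\liminf_{n\to\infty}(p_{n+m}-p_n).$$
The prime tuples conjecture predicts that $H_m$ has order $m\log m$. Its finiteness is due to Zhang \cite{Zh} for $m=1$, and to Maynard \cite{Ma} and Tao in general. Following improvements by Polymath \cite{Po} and by Baker and Irving \cite{BI}, Stadlmann \cite{St} proved that
$$H_m\ll e^{3.8075m}.$$
Under the Elliott--Halberstam conjecture, the bound in \cite{Po} is
$$H_m\ll me^{2m}.$$
Both exponents come from one mechanism. Given the distribution of the primes to moduli up to $x^\theta$, the sieve finds about $\frac\theta2\log k$ primes in an admissible $k$-tuple. Since $\theta$ cannot exceed $1$, this argument needs information of another kind to reach an exponent below $2$.

\section{Introduction: Siegel Zeroes and Parity}

Wright \cite{Wr} drew such information from real zeroes of Dirichlet $L$-functions. He assumed that, for infinitely many $D$, some real character modulo $D$ has an $L$-function with a zero
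\begin{equation}\label{strong}
\beta>1-(\log D)^{-r^r-A},\qquad r=554{,}401,
\end{equation}
where $A>2$ is fixed. Using a theorem of Friedlander and Iwaniec \cite{FI}, he concluded that
$$H_m\ll e^{1.9828m}.$$

In October 2026, OpenAI \cite{Op} announced a proof that $(1-\beta)\log D$ is bounded below by a positive constant. Banks \cite{Ba} and Guo \cite{Gu} have since given explicit versions. Granting this result, Wright's hypothesis is false. It is therefore natural to look for a credible hypothesis that does the same work.

What an exceptional character supplies is control of the Liouville function $\lambda$, so we ask for that control directly. Let $\Q(\theta,\delta)$ be the set of squarefree $q\le x^\theta$ whose prime factors are all less than $x^\delta$. For $\theta<1$, the choice $\delta=1$ imposes no smoothness condition. Put
$$\Delta(n;q,a)=\one_{n\equiv a\ (q)}-\frac{\one_{(n,q)=1}}{\phi(q)}.$$
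We consider two statements. In both, $A>0$ is arbitrary and the bound is uniform in $a\in\mathbb Z$.

\medskip\noindent
\textbf{Equidistribution, $\mathrm E[\theta,\delta]$.} We have
$$\sum_{\substack{q\in\Q(\theta,\delta)\\(q,a)=1}}\Big|\sum_{x<p\le2x}\Delta(p;q,a)\Big|\ll_A\frac{x}{\log^Ax}.$$

\noindent
\textbf{Cancellation, $\mathrm C[\theta,\delta]$.} For each finite nonempty set $\mathcal T$ of nonzero integers, the two functions
$$g(n)=\prod_{h\in\mathcal T}\lambda(n+h),\qquad g(n)=\one_{\mathbb P}(n)\prod_{h\in\mathcal T}\lambda(n+h)$$
satisfy
$$\sum_{q\in\Q(\theta,\delta)}\Big|\sum_{\substack{x<n\le2x\\ n\equiv a\ (q)}}g(n)\Big|\ll_{A,\mathcal T}\frac{x}{\log^Ax}.$$

By \cite[Theorem 1]{St}, for every $\theta<21/40$ there is a $\delta>0$ for which $\mathrm E[\theta,\delta]$ holds. The Elliott--Halberstam conjecture gives $\mathrm E[\theta,1]$ for all $\theta<1$. The statement $\mathrm C[\theta,\delta]$ is unproved. The M\"obius randomness principle predicts it for all $\theta<1$; compare \cite[Section 8]{Po}. Murty and Vatwani \cite{MV} used a similar hypothesis with one shift to study twin primes.

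\section{Main Results}

Our first result does not involve Siegel zeroes.

\begin{main}\label{M1}
Let $0<\theta<1$ and $\delta>0$. If $\mathrm C[\theta,\delta]$ and $\mathrm E[\theta,\delta]$ hold, then
$$H_m\ll_{\theta,\delta}me^{m/\theta}.$$
Moreover:

(a) If for each $\theta<21/40$ the statement $\mathrm C[\theta,\delta]$ holds with some $\delta>0$, then $H_m\ll_\epsilon e^{(40/21+\epsilon)m}$. In particular, $H_m\ll e^{1.905m}$.

(b) If $\mathrm C[\theta,1]$ and $\mathrm E[\theta,1]$ hold for all $\theta<1$, then $H_m\ll me^m$, and
$$H_1=2,\quad H_2\le12,\quad H_3\le80,\quad H_4\le270,\quad H_6\le52{,}116.$$
\end{main}

Part (b) contains the bounds that \cite[Section 5]{Wr} projected from Siegel zeroes combined with a further conjecture. Our second result strengthens Wright's implication itself, in both hypothesis and conclusion.

\begin{main}\label{M2}
Suppose that $(1-\beta)\log D$ takes arbitrarily small values, where $\beta$ is a real zero of the $L$-function of a primitive quadratic character of conductor $D$. Then
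$$H_m\ll_\epsilon e^{(10/7+\epsilon)m}.$$
In particular, $H_m\ll e^{1.4286m}$. Furthermore,
$$H_2\le80,\qquad H_4\le52{,}116,\qquad H_5\le474{,}266.$$
\end{main}

The corresponding three bounds in \cite{Wr} are $264$, $439{,}812$ and $3{,}775{,}860$. The exponent $10/7$ comes from the following unconditional estimate for the divisor function $\tau$.

\begin{main}\label{M3}
For every $\epsilon>0$ there is a $\delta>0$ such that, uniformly in $a\in\mathbb Z$,
$$\sum_{\substack{q\in\Q(7/10-\epsilon,\delta)\\(q,a)=1}}\Big|\sum_{n\le x}\tau(n)\Delta(n;q,a)\Big|\ll_\epsilon x^{1-\delta}.$$
\end{main}

The classical exponent of Selberg and Hooley is $2/3$, and Irving \cite{Ir} reached $55/82$ for individual smooth moduli. Fouvry \cite{Fo}, Fouvry and Iwaniec \cite{FoI}, and Grimmelt and Merikoski \cite{GM} passed $2/3$ on average in various settings. Results for a fixed residue do not suffice for our purpose, because the sieve produces residues $a$ that are far larger than any power of $x$.

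\section{Methods}

We keep the central idea of \cite{Wr}: if every member of the tuple is made twice as likely to be prime, then the sieve finds $\theta\log k$ primes instead of $\frac\theta2\log k$. Wright achieves this by choosing a residue class on which $\chi(n+h_i)=-1$ for all $i$. For Main Theorem \ref{M1} we use instead the weight
$$\prod_{i=1}^k(1-\lambda(n+h_i)).$$
Weights of this kind go back to Selberg, and they are used in \cite[Section 8]{Po} to exhibit the parity obstruction. Once this weight is inserted, the proof is short.

For Main Theorem \ref{M2}, we follow \cite{HB,TT,MM} in replacing the primes by the function $\chi*\log$, restricted to integers without small prime factors. We make the replacement inside the sieve sum, where an upper bound sieve controls its error. Only a binary divisor sum then has to be equidistributed. A related reduction appears in \cite{Wr2}, where it leads to the level $2/3$.

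The level $7/10$ rests on a large sieve inequality for Kloosterman sums, Lemma \ref{LS}. We factor the modulus as $rs$, remove the Kloosterman sum modulo $r$ by Cauchy--Schwarz, and treat $r$ as a free variable. This step is familiar from \cite{FoI,Pa,St}. We then bound the resulting matrix modulo $s$ in operator norm, which allows arbitrary coefficients.

\section{Remarks}

The statement one would most like is an exponent below $2$ with no hypothesis. We have not proved this, and we do not improve the unconditional bound for $H_m$.

We do not use \cite{Op} in any proof. In view of that work, however, Main Theorem \ref{M2} is vacuous, as is the theorem of \cite{Wr}. We include it to show what the method of exceptional characters yields. Main Theorems \ref{M1} and \ref{M3} are not affected.

\section{Outline}

Section \ref{sieve} reduces the problem to two estimates for sieve sums, and Section \ref{liou} proves them for the Liouville weight. Sections \ref{kloo} and \ref{div} are unconditional and prove Main Theorem \ref{M3}. Sections \ref{shift} and \ref{exc} prove the two sieve estimates in the presence of an exceptional character. The last two sections deduce the bounds for $H_m$.

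We write $e_q(y)=e^{2\pi iy/q}$ and $\log_xd=\log d/\log x$. A bar denotes a modular inverse.

\section{The Maynard--Tao Sieve}\label{sieve}

Fix $k\ge2$ and an admissible set of distinct positive integers $h_1,\dots,h_k$. For square-integrable $F$ on $[0,\infty)^k$, put
$$I(F)=\int F^2,\qquad J_i(F)=\int\Big(\int F\,dt_i\Big)^2\prod_{j\ne i}dt_j.$$
Let $M_k^{[\alpha]}$ be the supremum of $\sum_iJ_i(F)/I(F)$ over nonzero $F$ supported on
$$\{t\in[0,\alpha]^k:t_1+\dots+t_k\le1\}.$$
For $\alpha\ge1$ this is Maynard's $M_k$.

Fix $0<\theta<1$ and $\delta>0$, and suppose that
\begin{equation}\label{crit}
\theta M_k^{[2\delta/\theta]}>m.
\end{equation}
The rescaling and smoothing in \cite[Section 5]{Po} then provide a real function $f$ with the following properties. It is a finite sum of products $F_1(t_1)\cdots F_k(t_k)$ of smooth functions on $[0,\infty)$. Each product has compact support in the region $\sum t_i<\theta/2$, $\max t_i<\delta$. Finally, the values $I,J_i$ of the above functionals at $\partial_1\cdots\partial_kf$ satisfy
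\begin{equation}\label{ratio}
2\sum_iJ_i>mI.
\end{equation}
Define
$$\nu(n)=\Big(\sum_{d_j\mid n+h_j\ \forall j}\mu(d_1)\cdots\mu(d_k)f(\log_xd_1,\dots,\log_xd_k)\Big)^2.$$
Let $\nu_i(n)$ be the same expression with $d_i$ restricted to be $1$. If $n>x$ and $n+h_i$ is prime, then $\nu(n)=\nu_i(n)$.

Let $W$ be an integer with $\log W\ll\log x$ that is divisible by every prime up to $w$, where $w\to\infty$ with $x$. Put
$$B=\frac{\phi(W)}W\log x.$$

\begin{lemma}\label{euler}
Fix $l\ge1$. Let $F_j,G_j$ be smooth functions on $[0,\infty)$ whose supports, and whose derivatives of each order, are bounded independently of $x$. Then, uniformly in these functions and in $W$,
$$\sideset{}{'}\sum_{d_j,e_j}\ \prod_{j=1}^l\frac{\mu(d_j)\mu(e_j)F_j(\log_xd_j)G_j(\log_xe_j)}{[d_j,e_j]}=\Big(\prod_{j=1}^l\int_0^\infty F_j'G_j'+o(1)\Big)B^{-l}.$$
Here the prime means that $W,[d_1,e_1],\dots,[d_l,e_l]$ are pairwise coprime. The same formula holds with denominators $\phi([d_j,e_j])$.
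\end{lemma}

\begin{proof}
This is \cite[Lemma 4.1]{Po}; we recall the argument to show the uniformity. Write $F_j(t)$ and $G_j(t)$ as integrals of $e^{-t(1+i\xi_j)}$ and $e^{-t(1+i\xi_j')}$ against functions of uniformly rapid decay. With $s_j=(1+i\xi_j)/\log x$ and $s_j'=(1+i\xi_j')/\log x$, the sum becomes an integral of
$$\prod_{p\nmid W}\Big(1-\frac1p\sum_j\big(p^{-s_j}+p^{-s_j'}-p^{-s_j-s_j'}\big)\Big).$$
This product is $O(\log^{3l}x)$, so we may assume that $|\xi_j|,|\xi_j'|\le\sqrt{\log x}$. Since $\sum_{p\mid W}(\log p)/p\ll\log\log x$, in this range we have
$$\prod_{p\nmid W}(1-p^{-1-s})\sim\frac{sW}{\phi(W)}\qquad(s=s_j,\ s_j',\ s_j+s_j').$$
As $w\to\infty$, the Euler product is therefore asymptotic to
$$B^{-l}\prod_j\frac{(1+i\xi_j)(1+i\xi_j')}{2+i\xi_j+i\xi_j'}.$$
Integration gives the formula. Replacing $1/p$ by $1/(p-1)$ changes the product by a factor $1+o(1)$.
\end{proof}

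Choose a class $v_0$ modulo $W$ with $(v_0+h_i,W)=1$ for every $i$. In the sieve sums below, $\sum_n$ runs over $x<n\le2x$ with $n\equiv v_0\pmod W$. For large $x$, the numbers $W,n+h_1,\dots,n+h_k$ are then pairwise coprime. Given a weight $\omega(n)\ge0$, set
$$S_1=\sum_n\omega(n)\nu(n),\qquad S_2^{(i)}=\sum_n\omega(n)\one_{\mathbb P}(n+h_i)\nu(n),\qquad Z=\frac xWB^{-k}.$$
Our aim is to prove, along a sequence of $x$ tending to infinity, that
\begin{equation}\label{goal}
S_1=(I+o(1))Z,\qquad S_2^{(i)}\ge(2J_i-o(1))Z.
\end{equation}
By \eqref{ratio}, this makes $\sum_iS_2^{(i)}-mS_1$ positive. Hence at least $m+1$ of the $n+h_i$ are prime for infinitely many $n$.

The error terms involve several residue classes to each modulus, and we treat them by averaging, as in \cite{Po}. For each $p\le x$, let $\mathcal A_p$ be a nonempty set of at most $k$ classes modulo $p$. Define $\mathcal A_q$ for squarefree $q\le x$ by the Chinese remainder theorem. If $E(q,a)\ge0$ depends only on $q$ and on $a$ modulo $q$, then
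\begin{equation}\label{avg}
\sum_q\tau(q)^K\sum_{a\in\mathcal A_q}E(q,a)\le\max_a\sum_q\tau(q)^{K+k}E(q,a).
\end{equation}
The maximum is over integers that lie in every $\mathcal A_p$. To see this, choose such an integer at random. It is uniformly distributed on each $\mathcal A_q$, and $|\mathcal A_q|\le\tau(q)^k$.

\section{The Sums $S_1$ and $S_2$ with the Liouville Weight}\label{liou}

\begin{theorem}\label{TL}
Assume $\mathrm C[\theta,\delta]$, $\mathrm E[\theta,\delta]$ and \eqref{crit}. Then every admissible $k$-tuple has infinitely many translates that contain at least $m+1$ primes.
\end{theorem}

\begin{proof}
Take $w=\log\log\log x$, $W=\prod_{p\le w}p$ and
$$\omega(n)=\prod_{j=1}^k(1-\lambda(n+h_j)).$$
Expanding $\nu$ gives sums over progressions to the moduli
$$q=W\prod_j[d_j,e_j]\in\Q(\theta,\delta).$$
The coefficients are bounded, and each $q$ occurs $\tau(q)^{O(1)}$ times. The class of $n$ lies in $\mathcal A_q$, where $\mathcal A_p=\{v_0\}$ for $p\mid W$ and $\mathcal A_p=\{-h_1,\dots,-h_k\}$ otherwise.

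Now expand $\omega$ in $S_1$. By Lemma \ref{euler}, the constant term contributes
$$(I+o(1))Z+O(x^{\theta+o(1)}).$$
Every other term contains a nonempty product of Liouville factors. Let $E(q,a)$ be the absolute value of the sum of this product over the class $a$ modulo $q$. Since $E(q,a)\ll x/\phi(q)$, Cauchy--Schwarz and $\mathrm C[\theta,\delta]$ give
\begin{equation}\label{cs}
\sum_q\tau(q)^KE(q,a)\ll\Big(x\sum_{q\le x}\frac{\tau(q)^{2K}}{\phi(q)}\Big)^{1/2}\Big(\sum_qE(q,a)\Big)^{1/2}\ll\frac x{\log^Ax}
\end{equation}
for all fixed $K$ and $A$. By \eqref{avg}, these terms contribute $o(Z)$.

If $n+h_i$ is prime, then $1-\lambda(n+h_i)=2$. Consequently
$$S_2^{(i)}=2\sum_n\one_{\mathbb P}(n+h_i)\nu_i(n)\prod_{j\ne i}(1-\lambda(n+h_j)).$$
We use $n+h_i$ as the variable; restoring its range to $(x,2x]$ costs $O(1)$ in each progression. Its classes are $v_0+h_i$ modulo $p\mid W$, and $h_i-h_j$ with $j\ne i$ modulo the other primes. All of them are reduced.

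The terms that contain a Liouville factor are again $o(Z)$, now by the second case of $\mathrm C[\theta,\delta]$. For the constant term we use $\mathrm E[\theta,\delta]$ in \eqref{cs}, followed by Lemma \ref{euler}. This gives
$$S_2^{(i)}=2\,\frac{\pi(2x)-\pi(x)}{\phi(W)}(J_i+o(1))B^{1-k}+o(Z)=(2J_i+o(1))Z.$$
Thus \eqref{goal} holds.
\end{proof}

\section{Kloosterman Sums}\label{kloo}

Let
$$S(a,b;q)=\sum_{\substack{v\bmod q\\(v,q)=1}}e_q(av+b\bar v),\qquad\Kl(y;q)=q^{-1/2}S(y,1;q).$$
These sums are real. Weil's bound gives $|\Kl(y;q)|\le\tau(q)$, and for coprime $r,s$ we have
\begin{equation}\label{mult}
\Kl(y;rs)=\Kl(y\bar s^2;r)\Kl(y\bar r^2;s).
\end{equation}

\begin{lemma}\label{local}
Let $p$ be prime and let $a\in\mathbb F_p^\times$. The matrix
$$G(t,t')=\one_{t\ne t'}\Kl\Big(\frac{at}{(t-t')^2};p\Big)\Kl\Big(\frac{at'}{(t-t')^2};p\Big)\qquad(t,t'\in\mathbb F_p)$$
has operator norm at most $8\sqrt p$.
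\end{lemma}

\begin{proof}
Put $d=t-t'\ne0$. Opening the two Kloosterman sums, we find that
\begin{align*}
pG(t,t')&=\sum_{u,v\ne0}e_p\Big(\frac{tu+a/u-t'v-a/v}{d}\Big)\\
&=\sum_{u,v\ne0}e_p\Big(u+\frac{u-v}{d}\Big(t'-\frac a{uv}\Big)\Big).
\end{align*}
The matrix $G$ is unitarily equivalent to
$$\widehat G(\xi,\zeta)=\frac1p\sum_{t,t'}G(t,t')e_p(-\xi t+\zeta t').$$
For fixed $d$, the sum over $t'$ forces $u-v=d(\xi-\zeta)$. When $\xi=\zeta$, this gives
$$\widehat G(\xi,\xi)=\frac1p\sum_{d,u\ne0}e_p(u-\xi d),$$
so the diagonal part has norm at most $1$. When $\xi\ne\zeta$, it gives
$$\widehat G(\xi,\zeta)=\frac1p\sum_{\substack{u,v\ne0\\u\ne v}}e_p\Big(\frac{\xi v-\zeta u}{\xi-\zeta}-\frac{a(\xi-\zeta)}{uv}\Big).$$

We add in the terms with $u=v$. They form the off-diagonal part of convolution with the function
$$y\longmapsto\frac1p\sum_{u\ne0}e_p(u-ay/u^2).$$
Each eigenvalue of this convolution is a sum of at most two roots of unity, and its diagonal entries are $-1/p$. The added matrix therefore has norm at most $3$.

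In the completed off-diagonal matrix, the entries with $\xi\zeta=0$ equal $1/p$. They form a matrix of norm at most $1$. For $\xi\zeta\ne0$, rescaling $u$ and $v$ shows that the entry is $K(\zeta^{-1}-\xi^{-1})$, where
$$K(0)=0,\qquad K(y)=\frac1p\sum_{u,v\ne0}e_p\Big(u+v+\frac a{uvy}\Big)\quad(y\ne0).$$
After inverting the indices, this is a submatrix of convolution with $K$. The eigenvalues of that convolution are
$$\frac1p\sum_{u,v,y\ne0}e_p\Big(u+v+by+\frac a{uvy}\Big)\qquad(b\in\mathbb F_p).$$
For $b=0$ the value is $-1/p$. For $b\ne0$ the triple sum is a hyper-Kloosterman sum, of absolute value at most $4p^{3/2}$ by Deligne \cite{De}. Altogether $\|G\|\le4\sqrt p+5\le8\sqrt p$.
\end{proof}

\begin{lemma}\label{LS}
Let $s$ be squarefree, let $(a,s)=1$, and let $R,Y\ge1$. For any complex numbers $\kappa(y)$ supported on $|y|\le Y$,
\begin{multline*}
\sum_{\substack{R<r\le2R\\(r,s)=1}}\ \sum_{b\bmod r}\Big|\sum_{y\equiv b\ (r)}\kappa(y)\Kl(ay\bar r^2;s)\Big|^2\\
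\ll_\epsilon(sY)^\epsilon\Big(R+\frac{Y\sqrt s}R+\frac Y{\sqrt s}\Big)\sum_y|\kappa(y)|^2.
\end{multline*}
\end{lemma}

\begin{proof}
Majorize the range of $r$ by $\psi(r/R)$, where $\psi\ge0$ is smooth and supported on $[1/2,3]$. Expand the square. The terms with $y=y'$ contribute $O(R\tau(s)^2\sum|\kappa|^2)$.

In the other terms, $y-y'=r\ell$ with $0<|\ell|\le4Y/R$. Fix $\ell$ and a class $c$ modulo $\ell$. Write $y=c+\ell t$ and $y'=c+\ell t'$, so that $r=t-t'$. The corresponding terms are
$$\sum_{t,t'}\kappa(c+\ell t)\overline{\kappa(c+\ell t')}\,\psi\Big(\frac{t-t'}R\Big)G_s(t,t'),$$
where
$$G_s(t,t')=\one_{(t-t',s)=1}\Kl\Big(\frac{a(c+\ell t)}{(t-t')^2};s\Big)\Kl\Big(\frac{a(c+\ell t')}{(t-t')^2};s\Big).$$
By \eqref{mult}, the matrix $G_s$ on $\mathbb Z/s\mathbb Z$ is a tensor product over the primes $p\mid s$. If $p\nmid\ell$, translating both indices by $c\bar\ell$ turns the factor at $p$ into a matrix covered by Lemma \ref{local}. If $p\mid\ell$, its entries are at most $4$ in absolute value, so its norm is at most $4p$. Hence
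$$\|G_s\|\le\tau(s)^3s^{1/2}(\ell,s)^{1/2}.$$

Fourier inversion of $\psi$ separates $t$ from $t'$ at a bounded cost. Each class modulo $s$ contains $O(1+Y/(|\ell|s))$ relevant values of $t$. We collect $t$ and $t'$ into these classes, apply the norm bound, and sum over $c$. The contribution of $\ell$ is then
$$\ll\tau(s)^3s^{1/2}(\ell,s)^{1/2}\Big(1+\frac Y{|\ell|s}\Big)\sum_y|\kappa(y)|^2.$$
To finish, sum over $\ell$ using
$$\sum_{1\le\ell\le L}(\ell,s)\le\tau(s)L,\qquad\sum_{1\le\ell\le4Y}\frac{(\ell,s)}\ell\ll\tau(s)\log(2Y).\qedhere$$
\end{proof}

\section{The Divisor Function}\label{div}

Main Theorem \ref{M3} is the case $W=1$, $c=1$, $j=0$ of the next result. In this section $W$ denotes an arbitrary positive integer.

\begin{theorem}\label{hyp}
Let $0<\epsilon<1/10$. For every sufficiently small $\delta>0$, the following holds with
$$\Q=\Q(2/3-\epsilon,1)\cup\Q(7/10-\epsilon,\delta).$$
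Let $W\le x^\delta$, $X\le3x$, $j\in\{0,1\}$ and $a\in\mathbb Z$. Let $c(n_1,n_2)$ have period $W$ in each variable, with $|c|\le1$. Then
$$\sum_{\substack{q\in\Q\\(q,aW)=1}}\Big|\sum_{n_1n_2\le X}c(n_1,n_2)(\log n_2)^j\Delta(n_1n_2;q,a)\Big|\ll_{\epsilon,\delta}x^{1-\delta}.$$
\end{theorem}

\begin{proof}
Smooth the condition $n_1n_2\le X$ over a range of relative length $x^{-2\delta}$. By the divisor bound, this costs
$$\ll x^{o(1)}\sum_{q\le x^{7/10}}\Big(\frac{x^{1-2\delta}}q+1\Big)\ll x^{1-\delta}.$$
Next apply a smooth dyadic partition, and fix classes $n_1\equiv b_1$, $n_2\equiv b_2\pmod W$. This leaves $O(W^2\log^2x)$ sums. Each has a smooth weight $F(n_1,n_2)$ supported on $n_i\asymp N_i$, where $N_1N_2\ll x$, and
$$\partial_1^{l_1}\partial_2^{l_2}F\ll(x^{2\delta}/N_1)^{l_1}(x^{2\delta}/N_2)^{l_2}\log x.$$
It suffices to bound the contribution of each by $x^{1-\epsilon/2+O(\delta)}$, with an absolute constant in the exponent.

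Choose an integer $a'$ with $a'W^2\equiv a$ modulo every prime $p\le x$ that does not divide $W$. By Poisson summation, the sum of $F$ over the fixed classes, subject to $n_1n_2\equiv a\pmod q$, equals
$$\frac1{(Wq)^2}\sum_{y_1,y_2\in\mathbb Z}\widehat F\Big(\frac{y_1}{Wq},\frac{y_2}{Wq}\Big)e_W\big(\bar q(b_1y_1+b_2y_2)\big)S(y_1,a'y_2;q).$$
The terms with $y_1y_2=0$ do not depend on the reduced class $a$. Let $E(q,a)$ be the sum of the other terms. The discrepancy that we must estimate is $E(q,a)$ minus its mean over reduced classes. We can average $a$ over the reduced classes modulo $\prod_{p\le x}p$, so it is enough to bound $\sum_q|E(q,a)|$ uniformly in $a$.

Define $E^*(q,a)$ like $E(q,a)$, but with $S(a'y_1y_2,1;q)$ as the Kloosterman sum. Selberg's identity
$$S(y_1,a'y_2;q)=\sum_{g\mid(y_1,y_2,q)}g\,S(a'y_1y_2/g^2,1;q/g)$$
gives $E(q,a)=\sum_{g\mid q}g^{-1}E^*(q/g,a)$. The set $\Q$ is closed under taking divisors. We may therefore replace $E$ by $E^*$ at the cost of a factor $\log x$.

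Restrict $q$ to an interval $(Q,2Q]$ and to one class modulo $W$. The factor $e_W(\cdot)$ is then independent of $q$. Integration by parts allows us to truncate at $|y_i|\le x^{3\delta}WQ/N_i$. In this range, for $Q\le t\le2Q$, the function $\widehat F(y_1/Wt,y_2/Wt)$ and its image under $t\,\partial_t$ are both $O(x^{4\delta}N_1N_2)$. We express its value at $t=q$ as its value at $Q$ plus the integral of its derivative. After collecting terms with $y_1y_2=y$, it remains to bound
$$\Sigma=\frac{N_1N_2}{Q^{3/2}}\sum_{\substack{q\in\Q,\ Q<q\le2Q\\(q,aW)=1}}\Big|\sum_{0<|y|\le Y}\kappa(y)\Kl(a'y;q)\Big|,\qquad Y=\frac{x^{8\delta}Q^2}{N_1N_2}.$$
Here $|\kappa|\le1$, and $\kappa$ is independent of $q$. We may assume that $Y\ge1$.

Weil's bound gives $\Sigma\ll x^{O(\delta)}Q^{3/2}$, which suffices when $Q\le x^{2/3-\epsilon}$. For larger $Q$, every modulus is $x^\delta$-smooth. It therefore factors as $q=rs$ with
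$$x^{3/10-\delta}<r\le x^{3/10}.$$
Restrict to $R<r\le2R$, so that $s\asymp Q/R$. In \eqref{mult}, the factor modulo $r$ is at most $\tau(r)$ in absolute value and is constant on each class of $y$ modulo $r$. For fixed $s$, apply Cauchy--Schwarz to the $O(R^2)$ pairs consisting of $r$ and such a class. Lemma \ref{LS} and summation over $s$ give
$$\Sigma\ll x^{O(\delta)}\frac{N_1N_2}{Q^{1/2}}\,Y^{1/2}\max_R\Big(R+\frac{YQ^{1/2}}{R^{3/2}}+\frac{YR^{1/2}}{Q^{1/2}}\Big)^{1/2}.$$
Since $Q\le x^{7/10-\epsilon}$ and $R=x^{3/10+O(\delta)}$, we conclude that
$$\Sigma^2\ll x^{O(\delta)}\max_R\big(xQR+Q^{7/2}R^{-3/2}+Q^{5/2}R^{1/2}\big)\ll x^{2-\epsilon+O(\delta)}.\qedhere$$
\end{proof}

\section{Shifting the Tuple}\label{shift}

Assume now the hypothesis of Main Theorem \ref{M2}. We have a sequence of primitive quadratic characters $\chi$ modulo $D$ with zeroes
$$\beta=1-\frac1{\eta\log D},\qquad\eta\to\infty.$$
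Necessarily $D\to\infty$. Put
$$x=D^{\sqrt\eta},\qquad w=\frac{\log x}{\sqrt{\log\log x}},\qquad W=\operatorname{lcm}\Big(D,\prod_{p\le w}p\Big).$$
Then $W=x^{o(1)}$ and $x^{\beta-1}\to1$. An integer $N\le3x$ coprime to $W$ has $O(\log x/\log w)$ prime factors, all greater than $w$. Thus
\begin{equation}\label{phi}
N/\phi(N)=1+o(1).
\end{equation}

We choose $v_0$ as in \cite[Lemma 7.1]{Wr}, so that
$$(v_0+h_i,W)=1,\qquad\chi(v_0+h_i)=-1\qquad(1\le i\le k).$$
Indeed, the largest prime factor $p_0$ of $D$ tends to infinity, and it divides $W$ exactly once. Admissibility gives a class modulo $W/p_0$ on which all the shifts are units. It remains to prescribe the $k$ Legendre symbols $\big(\frac{v_0+h_i}{p_0}\big)$. By Weil's bound, each pattern of signs occurs for $2^{-k}p_0+O_k(\sqrt{p_0})$ classes modulo $p_0$.

We need two known facts. The first is Gallagher's prime number theorem \cite[Theorem 7]{Ga}. Since $W=x^{o(1)}$, it gives
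\begin{equation}\label{gal}
\sum_{\substack{x<p\le2x\\p\equiv b\ (W)}}\log p=\big(1-\chi(b)x^{\beta-1}+o(1)\big)\frac x{\phi(W)}\qquad((b,W)=1).
\end{equation}
For $b=v_0+h_i$, the factor in parentheses is $2+o(1)$. The second is \cite[Lemma 2.2]{MM}. It implies that for fixed $u\ge2$ and $z=x^{1/u}=D^v$,
\begin{equation}\label{split}
\sum_{\substack{z\le p\le x\\\chi(p)=1}}\frac1p\ll_u\frac1{v^2\eta^{v/2}}+\frac v\eta+\frac1z=o(1).
\end{equation}

\section{The Sums $S_1$ and $S_2$ with an Exceptional Character}\label{exc}

\begin{theorem}\label{TS}
Assume the hypothesis of Main Theorem \ref{M2}, and take $\epsilon,\delta$ as in Theorem \ref{hyp}. Suppose that either
$$\theta=\tfrac7{10}-\epsilon,\quad\theta M_k^{[2\delta/\theta]}>m,\qquad\text{or}\qquad\theta=\tfrac23-\epsilon,\quad\theta M_k>m.$$
Then every admissible $k$-tuple has infinitely many translates that contain at least $m+1$ primes.
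\end{theorem}

\begin{proof}
Use $x,W,v_0$ from Section \ref{shift}, and take $\omega=1$. In either case, Section \ref{sieve} provides a weight $\nu$ whose moduli $\prod_j[d_j,e_j]$ lie in the set $\Q$ of Theorem \ref{hyp}. Lemma \ref{euler} gives $S_1=(I+o(1))Z$.

For $S_2^{(i)}$ we may assume that $J_i>0$. Write $N=n+h_i$ throughout. Fix a large $u$ and put $z=x^{1/u}$. Let $\sigma$ be the indicator function of the integers with no prime factor below $z$, and define
$$\Lambda_z(N)=\sigma(N)(\chi*\log)(N).$$
This is nonnegative, because $\chi*\log=(1*\chi)*\Lambda$. It equals $\log N$ when $N$ is prime, and it is always $O_u(\log x)$. We first bound $\sum_n\Lambda_z(N)\nu_i(n)$ from below, and then remove the composite $N$.

\medskip\noindent\emph{Step 1: a minorant.}
The fundamental lemma \cite[Lemma 6.3]{IK} gives coefficients $|\rho_d^\pm|\le1$, supported on $d\le x^{\delta/4}$, such that $\sigma^\pm=1*\rho^\pm$ satisfy $\sigma^-\le\sigma\le\sigma^+$. It also gives
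$$\sum_d\rho_d^\pm g(d)=\big(1+O(e^{-\delta u/4})\big)\prod_{p<z}(1-g(p))$$
for every multiplicative $g$ with $0\le g(p)\le1/p$. Put
$$U=(\sigma^+-\sigma^-)*\sigma^+,\qquad T=(\chi\sigma^+)*(\sigma^+\log)-2\log(3x)\,U.$$
We have $\Lambda_z=(\chi\sigma)*(\sigma\log)$, and
$$0\le\sigma^+(b)\sigma^+(c)-\sigma(b)\sigma(c)\le(\sigma^+-\sigma^-)(b)\,\sigma^+(c)+\sigma^+(b)\,(\sigma^+-\sigma^-)(c).$$
It follows that
\begin{equation}\label{sand}
\Lambda_z(N)-4\log(3x)\,U(N)\le T(N)\le\Lambda_z(N).
\end{equation}

We claim that
\begin{equation}\label{U}
\sum_nU(N)\ll\big(u^2e^{-\delta u/4}+o(1)\big)\frac x{WB},
\end{equation}
with an implied constant independent of $u$. In the convolution that defines $U$, fix the smaller factor $b\le2\sqrt x$. The other factor lies in one reduced class modulo $W$ and is at most $3x/b$. The sum of $\sigma^\pm$ over this progression is
$$\frac{3x}{bW}\big(1+O(e^{-\delta u/4})\big)\prod_{p<z,\ p\nmid W}\Big(1-\frac1p\Big)+O(x^{\delta/4}),$$
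and the product is $O(u/B)$. To sum over $b$, we use $1/b\ll b^{-s}$ with $s=1+1/\log x$, together with
$$\sum_{b\ge1}\frac{\sigma^\pm(b)}{b^s}=\big(1+O(e^{-\delta u/4})\big)\prod_{p\ge z}(1-p^{-s})^{-1}.$$
The last product is $O(u)$. One of the two factors carries the weight $\sigma^+-\sigma^-$, and its sum gains $e^{-\delta u/4}$. This proves \eqref{U}.

\medskip\noindent\emph{Step 2: the main term.}
Open the sieve coefficients in $T$. This writes $N=c_1c_2n_1n_2$ with $c_1,c_2\le x^{\delta/4}$. For fixed $c_1,c_2$, the character and the condition $N\equiv v_0+h_i\pmod W$ have period $W$ in $n_1$ and $n_2$. If $(q,a)=1$ and $(q,c_1c_2)>1$, then $\Delta(N;q,a)=0$. For the remaining $q$, we absorb $c_1c_2$ into $a$ by the Chinese remainder theorem. Theorem \ref{hyp} now gives, uniformly in $a$,
$$\sum_{\substack{q\in\Q\\(q,aW)=1}}\Big|\sum_nT(N)\Delta(N;q,a)\Big|\ll x^{1-\delta/2}\log x.$$

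Expand $\nu_i$, and apply \eqref{avg} with $\mathcal A_p=\{h_i-h_j:j\ne i\}$ for $p\nmid W$. At a total cost of $O(x^{1-\delta/3})$, each congruence condition on $N$ modulo $q=\prod_{j\ne i}[d_j,e_j]$ may be replaced by $\one_{(N,q)=1}/\phi(q)$. For each $N$, we evaluate the resulting sum over $d_j,e_j$ by Lemma \ref{euler}, with $WN$ in place of $W$. In view of \eqref{phi}, we obtain
$$\sum_nT(N)\nu_i(n)=B^{1-k}\sum_nT(N)\big(J_i+o(1)\big)+O(x^{1-\delta/3}),$$
where the $o(1)$ is uniform in $N$.

Use the upper bound in \eqref{sand} on the left and the lower bound on the right. By \eqref{gal} and positivity, $\sum_n\Lambda_z(N)\ge(2+o(1))x/\phi(W)$. Together with \eqref{U}, this gives
\begin{equation}\label{lower}
\sum_n\Lambda_z(N)\nu_i(n)\ge\big(2J_i-O(u^2e^{-\delta u/4})-o(1)\big)Z\log x.
\end{equation}

\medskip\noindent\emph{Step 3: the composite values.}
Call $n$ \emph{bad} if $N$ is composite and $\Lambda_z(N)\ne0$. We show that, for fixed $u$,
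\begin{equation}\label{bad}
\sum_{n\text{ bad}}\nu_i(n)=o(Z).
\end{equation}
There are $O(x/z)$ bad $n$ for which $N$ is not squarefree, and they are negligible because $\nu_i(n)\le x^{o(1)}$. If $N$ is squarefree and $\chi(p)=-1$ for every $p\mid N$, then $(\chi*\log)(N)=\Lambda(N)$. Hence for every other bad $n$, the integer $N$ has a prime factor $p$ with
$$z\le p\le3x/z,\qquad\chi(p)=1.$$

Fix $0<\gamma<1/(10u)$. Suppose first that no $n+h_j$ has a prime factor below $x^\gamma$. Then $\nu_i(n)\ll_\gamma1$. For a given $p$ as above, $n$ runs over a progression with about $x/(Wp)\ge x^{1/(2u)}$ terms. An upper bound sieve of dimension $k$ leaves $O_{u,\gamma}(Z/p)$ of them. By \eqref{split}, these $n$ contribute $o(Z)$ in total.

Otherwise some prime $p'<x^\gamma$, not dividing $W$, divides $n+h_j$ for some $j\ne i$. Such $n$ have small sieve weight, by an argument of Pintz (compare \cite[Proposition 4.2]{Po}). Choose a smooth $G$ with $G(0)=1$, supported in $[0,1/(100u)]$. Then
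$$\sigma(N)\le\Big(\sum_{d\mid N}\mu(d)G(\log_xd)\Big)^2.$$
By Cauchy--Schwarz, we may treat each product $F_1\cdots F_k$ in $f$ separately. With $t=\log_xp'$, we have
$$\sum_{d\mid n+h_j}\mu(d)F_j(\log_xd)=t\sum_{\substack{d\mid n+h_j\\p'\nmid d}}\mu(d)\,\frac{F_j(\log_xd)-F_j(t+\log_xd)}t.$$
The difference quotients have bounded supports and derivatives, uniformly in $t$. Also $p'$ divides no other member of the tuple. We expand the squares and apply Lemma \ref{euler} with $Wp'$ in place of $W$. This bounds the contribution of $p'$ by
$$O_u\Big(\frac{(\log_xp')^2}{p'}Z+x^{3/4}\Big).$$
The sum over $j$ and $p'<x^\gamma$ is $O_u(\gamma^2Z)+o(Z)$. Since $\gamma$ can be arbitrarily small, \eqref{bad} follows.

\medskip
Subtracting the bad $n$ from \eqref{lower} gives
$$S_2^{(i)}\ge\big(2J_i-O(u^2e^{-\delta u/4})-o(1)\big)Z.$$
The left side does not depend on $u$, and $u$ is arbitrarily large. This proves \eqref{goal}.
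\end{proof}

\section{Bounds for $H_m$}

By \cite[Theorems 3.9 and 3.11]{Po}, there is an absolute constant $C$ such that, for each fixed $\alpha>0$,
$$M_k^{[\alpha]}\ge\log k-C$$
once $k$ is large enough. For large $m$, condition \eqref{crit} therefore holds with
$$k=\lceil e^{m/\theta+C+1}\rceil.$$
The first $k$ primes greater than $k$ form an admissible tuple of diameter $O(k\log k)$. Under their respective hypotheses, Theorems \ref{TL} and \ref{TS} thus give
$$H_m\ll me^{m/\theta}.$$
Small values of $m$ are absorbed into the implied constant.

This is the first assertion of Main Theorem \ref{M1}. For part (a), take $\theta$ close to $21/40$. Stadlmann's theorem supplies $\mathrm E[\theta,\delta]$ for small $\delta$, and both hypotheses persist when $\delta$ is decreased. For part (b), any $k$ with $M_k>m$ satisfies \eqref{crit} with $\delta=1$ and some $\theta<1$. We may thus take $k\ll e^m$, so that $H_m\ll me^m$. Finally, the choice $\theta=7/10-\epsilon$ gives the general bound in Main Theorem \ref{M2}.

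\section{Bounds for $H_m$ for Small $m$}

The following lower bounds for $M_k$ are from \cite{Ma,Po}. The last row lists diameters of known admissible $k$-tuples.
$$\begin{array}{c|cccccc}
k&2&5&20&54&5511&41{,}588\\\hline
M_k\text{ exceeds}&1&2&3&4&6&8\\
\text{diameter}&2&12&80&270&52{,}116&474{,}266
\end{array}$$
Main Theorem \ref{M1}(b) requires $M_k>m$, so the first five columns give its numerical bounds. The second case of Theorem \ref{TS} requires $M_k>3m/2$. For $m=2,4,5$ we take $k=20$, $5511$ and $41{,}588$, respectively. This completes the proof of Main Theorem \ref{M2}.

\end{document}
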